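# THE HEEGAARD GENUS OF AMALGAMATED 3-MANIFOLDS: A LOGARITHMIC THRESHOLD

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ and $M'$ be compact orientable irreducible 3-manifolds whose boundaries are identified with a closed connected surface $S$ of genus $h\ge 2$, and let $X=M\cup_S M'$. The Heegaard genus $g(X)$ is at most $g(M)+g(M')-h$. Lackenby [10] proved that equality holds when the gluing is a high power of a pseudo-Anosov map and the pieces are *simple*, meaning atoroidal and acylindrical with incompressible boundary. In this paper, we ask how complicated the gluing has to be. The known bounds grow at least linearly with the Heegaard genus. We show that a logarithmic bound suffices, and that its order of growth is optimal.

We measure the gluing as Li does [13]. A connected orientable surface with non-empty boundary, properly embedded in $M$, is *essential* if it is incompressible, boundary-incompressible and not boundary-parallel. Compressing discs for $S$ are included. Let $\Omega$ be an essential surface of maximal Euler characteristic, and set $k(M)=\max\{1,-\chi(\Omega)\}$. Let $U(M)$ be the set of boundary curves of all essential surfaces with this Euler characteristic. The *gluing distance* $d(X)$ is the distance between $U(M)$ and $U(M')$ in the curve complex of $S$. Logarithms are to base 2 unless indicated otherwise.

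**Main Theorem.** *Let $g=g(M)+g(M')-h$, and suppose that*
$$d(X)\ \ge\ 16h+8\log g+2\log\big(k(M)k(M')\big)+21.$$
*Then $g(X)=g$, and every minimal genus Heegaard splitting of $X$ is an amalgamation of splittings of $M$ and $M'$.*

The pieces need not be simple, and $S$ may compress on either side. One might hope for a bound that does not involve $g$ at all. There is none, even for simple pieces, and the term linear in $h$ is also needed.

**Sharpness Theorem.** *There is an absolute constant $C$ with the following property. For all $h\ge2$ and $G\ge Ch$, there are simple manifolds $M$ and $M'$, with boundary of genus $h$, with $k(M)=k(M')=1$ and with $g(M)+g(M')\le G$, and a gluing such that*
$$d(X)\ge h/4+\log_5G-C\qquad\text{and}\qquad g(X)<g(M)+g(M')-h.$$

Amalgamation is due to Schultens [19]. A splitting of $M$ builds it from 0- and 1-handles followed by 2-handles. A splitting of $M'$ builds $X$ from $M$ by adding 1-handles, followed by 2- and 3-handles. Attaching all the 1-handles before all the 2-handles gives the amalgamated splitting of $X$. Its genus is the sum of the two genera, minus $h$.

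For arbitrary gluings along incompressible surfaces, Johannson [6] and Schultens [20] gave linear lower bounds on $g(X)$. Souto [21] and Li [12] extended Lackenby's theorem to all gluings of large distance. Li [13] then treated all irreducible pieces, with a threshold quadratic in $g$ and the Euler characteristics of $\Omega$ and its counterpart $\Omega'\subset M'$. When the pieces have incompressible boundary and are not $I$-bundles, Bachman [3] obtained the threshold $14(1-\chi(\Omega\cup\Omega'))g$. For two handlebodies, Scharlemann and Tomova [18] showed that $d(X)>2h$ suffices, which in that case is a better constant than ours. The Main Theorem implies Lackenby's, because $U(M)$ is bounded when $M$ is simple [13] and pseudo-Anosov maps have positive translation length [14].

The earlier proofs show that a surface crossing a long product region $S\times I$ has large genus. We use, in addition, the minimality of the splitting. If the middle of the product contains many handles, and the splitting is simple near the two ends, then cutting out the middle lowers the genus. So the number of handles must grow exponentially as one moves outwards.

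Several ingredients are adapted from elsewhere. Lemma 5 is a version of the arc count of Li [13] and Bachman [3], and Lemma 6 uses Gabai's thin position [4]. The dichotomy in Claim 2 is modelled on Johnson's [8], and Claim 3 is a Morse-theoretic form of the cutting arguments in [6] and [20]. Lemmas 2 to 4 are close in spirit to the proofs of the strong Haken theorem in [16] and [22].

## 2. Proof of the main theorem

With Section 4 in mind, we fix an integer $e\ge0$ and set $g=g(M)+g(M')-h+e$. Note that $g\ge h\ge2$. Write $k=k(M)$, $k'=k(M')$ and $d=d(X)$, and assume that
$$d\ge 16h+2e+8\log g+2\log(kk')+21.\tag{1}$$
Let $F$ be a Heegaard surface for $X$, of genus at most $g$, that is not an amalgamation of splittings of $M$ and $M'$. We will reach a contradiction. The case $e=0$ gives the Main Theorem, since an amalgamation has genus at least $g(M)+g(M')-h$.

We use two standard facts. First, intersecting curves satisfy $d(\alpha,\beta)\le2+2\log i(\alpha,\beta)$ [5, Lemma 2.1]. Second, a connected incompressible surface in $S\times I$ that is closed, or has its boundary in one end, is parallel into the boundary, and one that meets both ends is a vertical annulus or is boundary-compressible [24].

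### Morse functions

A Morse function $f$ on $X$ determines a Heegaard splitting. One handlebody is a neighbourhood of the graph formed by the descending manifolds of the critical points of index 0 and 1, for a generic gradient-like field. A different field changes this graph by isotopies and edge slides, so the splitting is well defined up to isotopy [7]. It is unchanged if we replace $f$ by a function with the same gradient-like field, or create a cancelling pair of indices 0 and 1, or 2 and 3.

All our functions will determine $F$. For $Y\subset X$, let $c(Y)$ be the number of critical points in $Y$ of index 1 or 2, minus the number of index 0 or 3. Then $c(X)\le 2g-2$.

Let $Q$ be an orientable surface in $X$. A *level curve* of $Q$ is a component of a regular level set of $f|_Q$. A *centre* is a non-degenerate local extremum of $f|_Q$, and a *fold* is a Morse–Bott circle of local minima or of local maxima. We always perturb so that the critical points of $f$ miss $Q$, and so that they and the centres, saddles and folds lie at distinct levels.

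**Lemma 1.** *Let $D$ be a disc with boundary in a regular level $t$, such that the only critical point of $f|_D$ is a minimum. For small $\epsilon>0$, we may alter $f$ near $D$, and away from $\partial D$, so that $D$ lies in the ascending manifold of an index one critical point at level $t-\epsilon$. The only other new critical point has index zero, and lies near the old minimum level of $D$.*

*Proof.* Near the minimum, choose coordinates with $D=\{z=0\}$ and $f=f(0)+x^2+y^2+z$. Create a cancelling pair on the $z$-axis, with the index one point at the origin. Choose a gradient-like field tangent to $D$. Then $D$ lies in the ascending manifold of this point.

A critical value can be raised to any level below the boundary of a compact disc in the ascending manifold, by a change that is supported near that disc and keeps the field gradient-like [11, Lemma 2.1]. Apply this to a slightly smaller disc in $D$. $\square$

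**Lemma 2.** *Let $p$ be a centre of $Q$, and let $D$ be the largest open disc around $p$ filled by level curves. Suppose that the frontier of $D$ contains a saddle $q$, so that it consists of one or both loops of the figure-eight through $q$. By altering $f$ and isotoping $Q$ near $D$ and the figure-eight, we may remove $p$ and $q$. In the first case nothing replaces them, and in the second a single fold does. No new isotopy classes of essential level curves appear.*

*Proof.* Suppose that $p$ is a minimum. Apply Lemma 1 to a subdisc of $D$ with boundary just below $q$. Let $W$ be a thin slab between regular levels, containing $q$ and the new index one point. It is a product with a single 1-handle attached, and the co-core of this handle lies in $D$.

The component $R$ of $Q\cap W$ containing the co-core is obtained from it by attaching a band. In the first case, the other end of the band lies on a vertical annulus. In the second case, both ends lie on the co-core, and on the same side of it, since $Q$ is orientable. The remaining components of $Q\cap W$ are vertical and miss the handle.

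Push the co-core along the handle to the foot on the side of the band. Now $R$ consists of vertical annuli and one level piece, namely the foot together with the band. In the first case, the level piece is a disc, and $R$ can be tilted to be transverse to the levels. In the second, it is an annulus with vertical annuli rising from both boundary curves, and it can be perturbed to a fold. $\square$

We call a closed surface *standard* if it has no centres. Its level curves are then essential, by Euler characteristic.

**Lemma 3.** *Suppose that $f|_Q$ is Morse. If $Q$ is a union of copies of $S$, it can be made standard without creating new classes of essential level curves. If $Q$ is a disc with boundary in a regular level, it can be made to have a single critical point, by changes supported near its interior.*

*Proof.* If some loop of a figure-eight bounds a disc in $Q$, take an innermost such disc. It contains exactly one critical point, and the first case of Lemma 2 applies. Repeating this proves the statement about discs. In the closed case, we arrive at a position where all loops are essential. Each centre then falls under the second case of Lemma 2. $\square$

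**Lemma 4.** *Let $Z\cong S\times I$ be isotopic to a collar of $S$. No component of a regular level lies in the interior of $Z$ and is non-zero in $H_2(Z)$.*

*Proof.* Choose $f$ and such a component $T$ so that $T$ has least genus.

Suppose that $T$ has a compressing disc $D$ in $Z$. By Lemma 3, we may assume that $f|_D$ has one critical point, say a minimum. Extend $D$ slightly across $T$, and use Lemma 1 to place the new index one point above $T$. The effect on the level of $T$ is to compress $T$ along $D$. One resulting component is non-zero in homology and has smaller genus, which is impossible.

So $T$ is incompressible in $Z$, and hence isotopic to $S$. Shift the values of $f$ on one side of $T$ to make it an entire level, and then order the critical points on each side by index. This exhibits $F$ as an amalgamation, contrary to assumption. $\square$

We also need the following observation. Suppose that the restriction of $f$ to a copy of $S$ has at most two critical points at each level, each non-degenerate or of birth–death type. Then *there is an essential level curve*. Otherwise, take level curves separating the critical values, and remove the maximal discs that they bound. What remains has Euler characteristic at most $-3$, but contains at most two critical points.

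### The two ends of the product

**Lemma 5.** *Suppose that $S$ is incompressible in $M$. Let $\Omega$ be an essential surface in $M$, and let $P$ be a properly embedded orientable surface transverse to it. Suppose that $\partial P$ consists of essential curves meeting $\partial\Omega$ minimally, and that all arcs of $P\cap\Omega$ are essential in $\Omega$. Let these arcs form $p$ parallelism classes in $P$ and $q$ in $\Omega$. Then either $|\partial P\cap\partial\Omega|\le2pq$, or some boundary curve of an essential annulus in $M$ meets $\partial P$ at most $2p+2$ times.*

*Proof.* Since $\Omega$ is essential, no arc of $P\cap\Omega$ is homotopic into $S$ relative to its endpoints. So the arcs are also essential in $P$.

If there are more than $pq$ arcs, then $\Omega$ contains $p+1$ consecutive parallel ones, and two of these are parallel in $P$. Choose two arcs that cobound rectangles $R_\Omega\subset\Omega$ and $R_P\subset P$, with $R_\Omega$ containing as few arcs as possible. It contains at most $p+1$, and no further arc lies in both rectangles. After removing closed curves of intersection by exchanging discs, $B=R_\Omega\cup R_P$ is an embedded annulus or Möbius band. Each of its boundary curves can be pushed to meet $\partial P$ at most $2p+2$ times.

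If $B$ is an annulus, its boundary is essential, because $\partial P$ and $\partial\Omega$ meet minimally. If $B$ is a Möbius band, its boundary is essential because $M$ contains no projective plane, and we replace $B$ by the frontier of its neighbourhood. In both cases, we have an incompressible annulus with a spanning arc that is not homotopic into $S$. It is therefore essential. $\square$

Set $\rho=13+2\log(kg)$ and $\rho'=13+2\log(k'g)$.

**Lemma 6.** *We may choose $f$ and a collar $S\times[0,1]$, with $S\times\{0\}$ on the side of $M$, so that $S\times\{0\}$ has an essential level curve within distance $\rho$ of $U(M)$, and $S\times\{1\}$ has one within distance $\rho'$ of $U(M')$.*

*Proof.* Identify the two pieces outside the collar with $M$ and $M'$. Let $\Omega$ and $\Omega'$ be essential surfaces in them of maximal Euler characteristic. Put $\lambda=\partial\Omega$, $\lambda'=\partial\Omega'$ and $\Lambda=\lambda\cup\lambda'$. The *faces* are $\Omega$, $\Omega'$ and the pieces into which $\Lambda$ cuts $S\times\{0,1\}$.

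Order the critical points of $f$ by index, so that there is a slab of levels $F_t$ parallel to $F$. Isotope the whole configuration so that $\Lambda$ lies in this slab and has minimal width. Here, width is the sum of $|F_t\cap\Lambda|$ over one level between each two consecutive critical values of $f|_\Lambda$. Put the faces in general position.

An outermost inessential arc of $F_t$ in a face cuts off a disc, which meets $\Lambda$ in an arc $\beta$. Call this disc *upper* or *lower* according to whether $\beta$ lies above or below $F_t$. Its interior may meet $F_t$ in closed curves.

Suppose that a regular level has both an upper and a lower disc, with arcs $\beta$ and $\beta'$. Isotope the arcs across the discs. If they are disjoint, we can place the resulting maximum below the resulting minimum. If they share one endpoint, we can cancel the two. Either move reduces the width. Hence:

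(∗) *$\beta\cup\beta'$ is a component of $\Lambda$, and it has just two critical points.*

The last assertion holds because otherwise the same isotopy reduces the width.

Let $t_2$ be the first maximum of $f|_\Lambda$ above the lowest point of $\lambda$. The preceding critical value $t_1$ is a minimum, and all levels between them meet $\lambda$. There is a lower disc just above $t_1$ and an upper disc just below $t_2$.

We claim that some regular level between $t_1$ and $t_2$ has both kinds of disc or neither. If not, the kind changes as $t$ passes a saddle of a face. The disc that is lost and the disc that is gained then fill adjacent quadrants at the saddle. Their union is a disc, across which $\beta\cup\beta'$ can be isotoped to a monotone arc. This reduces the width, and so proves the claim.

Suppose that this level has both kinds, and let $\lambda_0$ be the component given by (∗). If $\lambda_0\subset\lambda$, any essential level curve of $S\times\{0\}$ meets $\lambda_0$ at most twice, and is the required curve. If $\lambda_0\subset\lambda'$, then no face meeting $\lambda$ has an upper or lower disc at this level, since pairing it with the opposite disc for $\lambda_0$ would contradict (∗).

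So we may assume that $F_t$ meets $\lambda$, and has no inessential arc in $\Omega$ or in a face of $S\times\{0\}$. In particular, $\Omega$ is not a disc, so $S$ is incompressible in $M$. The curves of $F_t\cap(S\times\{0\})$ that meet $\lambda$ are essential and meet it minimally. If some other curve is essential, it is disjoint from $\lambda$ and we are done. Otherwise, remove the other curves by surgery on $F_t$ along discs in $S\times\{0\}$. These discs miss $\Omega$.

Let $P$ be the part of the resulting surface in $M$. Its total genus is at most $g$. So in Lemma 5, we have $p\le 3(2g+1)|\partial P|$ and $q\le3k$. In either outcome of that lemma, averaging over $\partial P$ gives a component that meets a curve of $U(M)$ at most $18k(2g+1)\le45kg$ times. Its distance from $U(M)$ is at most $2+2\log(45kg)\le\rho$.

The same argument applies to $\lambda'$, with $\Lambda$ in the same position. $\square$

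### Parallel copies of $S$

Perturb the product structure so that the restrictions of $f$ to the surfaces $S\times\{s\}$ form a generic one-parameter family. Each surface has an essential level curve. Let $\delta(s)$ be the least distance from $U(M)$ to such a curve. Since level curves are disjoint, all of them have distance $\delta(s)$ or $\delta(s)+1$. A level curve persists under small changes in $s$, so $\delta$ jumps by at most one across each of the finitely many exceptional values. By Lemma 6, $\delta(0)\le\rho$ and $\delta(1)\ge d-\rho'-1$.

Set $n=16h+2e-10$, $l=\lceil\log g\rceil$ and $m=n+2l$. By (1), we have $n+4l\le d-\rho-\rho'-1$. So we can choose generic copies $S_0,\dots,S_m$, in order, on which $\delta$ takes values
$$\lfloor\rho\rfloor=\delta_0<\delta_1<\dots<\delta_m\le d-\rho'-1.$$
We arrange that the first $l$ and the last $l$ increments equal 2, and that the middle $n$ increments equal 1. The regions between consecutive copies are *necks*. Those with increment 2 are *outer*, and the others are *inner*.

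By Lemma 3, we may make $Q=S_0\cup\dots\cup S_m$ standard, keeping the following property:

(∗∗) *every level curve of $S_i$ has distance $\delta_i$ or $\delta_i+1$ from $U(M)$.*

Among all functions determining $F$ and all standard positions satisfying (∗∗), choose one with the fewest folds. Each $S_i$ has exactly $2h-2$ saddles.

No level curve of $Q$ lies in $U(M)$ or $U(M')$, so none bounds a disc in $M$ or $M'$. Hence, when a regular level is cut along $Q$, no piece is a disc. In particular, sphere components of levels miss $Q$.

Call a critical point of $f$ *spherical* if one of the level components involved, just below or just above it, is a sphere. This includes all points of index 0 or 3. Let $\nu(Y)$ be the number of non-spherical critical points in $Y$.

**Claim 1.** *If $Y$ is a union of components of $X-Q$, then $\nu(Y)\le c(Y)$. In particular, $\nu(X)\le2g-2$.*

Form a graph whose vertices are the spherical critical points and whose edges are the maximal intervals of level spheres. Each component of this graph lies in one component of $X-Q$.

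In one such component, let $v_3$ be the number of trivalent vertices, all of which have index 1 or 2. Let $v_+$ and $v_-$ be the numbers of univalent vertices of index 1 or 2, and of index 0 or 3, respectively. Connectedness gives $v_++v_-\le v_3+2$. Also $v_+\ge1$, for otherwise the corresponding level components would fill $X$. So the contribution to $c$ is $v_3+v_+-v_-\ge2v_+-2\ge0$. This proves the claim.

Let $Z_0$ be the union of the inner necks. Let $Z_j$ be obtained from it by adding $j$ outer necks on each side, for $j\le l$.

**Claim 2.** $\nu(Z_0)\ge n-2h-2$.

Call $t$ *high* if $f<t$ on some closed connected surface in $Z_0$ that separates its two ends. Call $t$ *low* if $f>t$ on some such surface. These conditions define two non-empty open rays.

If the rays met, some regular level would separate two such surfaces. The part of that level between them would have a component that is non-zero in $H_2(Z_0)$, contradicting Lemma 4. So some $t^*$ is neither high nor low.

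It follows that a component of $f^{-1}(t^*)\cap Z_0$ meets both ends. Otherwise, take a neighbourhood of one end together with the components that meet it. Some component of its frontier would make $t^*$ high or low.

The level $t^*$ is regular, and transverse to $Q$, outside at most two adjacent necks. Delete these, leaving at most two blocks of necks, each crossed by a component of the level. The same holds for a nearby regular level $t$.

Cut these components along $Q$, and consider how much the distance from $U(M)$ can vary among the boundary curves of one piece.

- For any piece, it varies by at most 2, by (∗∗).
- For an annulus, it does not vary.
- For a pair of pants, it varies by at most 1. This is clear if the boundary lies in one end of the neck. Otherwise, a boundary-compression turns the piece into one or two annuli, which shows that its three boundary curves have disjoint representatives in $S$.

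So the variation is always at most $-\chi$ of the piece. Following a chain of distinct pieces across a block of $n'$ necks, the distance increases by at least $n'-1$. Hence, if $x(t)$ denotes $-\chi$ of the union of the non-sphere components of $f^{-1}(t)\cap Z_0$, we have $x(t)\ge n-4$.

The function $x$ vanishes for very small and very large $t$. It changes by 2 at a non-spherical critical point in $Z_0$, by 1 at each of the $4h-4$ saddles of $\partial Z_0$, and nowhere else. So $2x(t)\le2\nu(Z_0)+4h-4$, which proves the claim.

Near a fold, the level surface through it lies on one side of $Q$. We say that the fold *opens into* the other side. Let $\phi_j$ be the number of folds of $\partial Z_j$ that open into $Z_j$.

**Claim 3.** $c(Z_j)\le2h-2+2e+\phi_j$.

Let $Y\cong M$ be the piece of $X$ on one side of $Z_j$. The sublevel sets of $f$ give a handle structure on $Y$. Each interior critical point contributes a handle of its own index. A saddle or fold of $\partial Y$ contributes only if the gradient there points into $Y$. In that case:

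- a saddle gives a 1-handle;
- a circle of minima gives a 0-handle and a 1-handle;
- a circle of maxima, which necessarily opens into $Z_j$, gives a 1-handle and a 2-handle.

Now $g(M)-1$ is at most the number of 1-handles minus the number of 0-handles. Add this inequality to the corresponding one for $-f$. Each saddle is counted once, and so is each fold opening into $Z_j$. If $\partial Y$ has $\phi$ such folds, we obtain
$$2g(M)-2\le c(Y)+(2h-2)+\phi.$$
The same holds for the piece $Y'\cong M'$. Since $c(Y)+c(Z_j)+c(Y')\le2g-2$, the claim follows.

**Claim 4.** *If $S_i$ is a boundary component of an outer neck $N$, then at most $2\nu(N)+6h-6$ folds of $S_i$ open into $N$.*

We first use the minimality of the number of folds. Let $B$ be a level annulus, containing no critical point of $f$ and no saddle, with interior in the interior of $N$ and with boundary in $S_i$. We allow a boundary curve to be a fold. Then $B$ is parallel to an annulus $A\subset S_i$. Replacing $A$ by $B$ and tilting gives another standard position satisfying (∗∗), with at most one fold near $B$. Hence *the closed annulus $A$ contains at most one fold*.

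Now let $\sigma$ be a circle of minima on $S_i$ that opens into $N$. Just above $\sigma$, the level meets $N$ in a small annulus $B_t$. Its boundary bounds an annulus $A_t\subset S_i$ containing $\sigma$ and no other fold. Follow $B_t$ upwards. A spherical critical point only absorbs or splits off a sphere, leaving an annulus, so we ignore these. Consider the first other event that involves $B_t$. We show that it is not a fold $\sigma'$.

Suppose that $\sigma'$ touches the interior of $B_t$. It is essential in $N$, so it is a core curve, isotopic to $\sigma$. Since $N$ is outer, (∗∗) forces $\sigma'$ to lie in $S_i$. It cuts $B_t$ into two level annuli. One of them is parallel to an annulus in $S_i$ containing both $A_t$ and $\sigma'$, and hence two folds. This is impossible.

Suppose instead that a boundary curve of $B_t$ converges to $\sigma'$. The other one does not, since $S_i$ is not a torus. So the limit of $A_t$ is a closed annulus containing $\sigma$ and $\sigma'$, which is again impossible.

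Thus the event is a saddle of $S_i$ or a non-spherical critical point in $N$. In the latter case the index is 1, because compressing $B_t$ along its core would produce discs. Circles of maxima are followed downwards in the same way, and end at saddles or at points of index 2.

Each critical point accounts for at most two folds. Each saddle accounts for at most three, one for each boundary curve of the pair of pants around it. This proves the claim.

### Conclusion

Write $\nu_j=\nu(Z_j)$ and $E=14h-14+2e$. Apply Claims 1 and 3 to $Z_{j+1}$, and Claim 4 to its two extreme necks. This gives
$$\nu_{j+1}\le E+2(\nu_{j+1}-\nu_j),\qquad\text{that is,}\qquad \nu_{j+1}-E\ge2(\nu_j-E).$$
By Claim 2, $\nu_0\ge n-2h-2=E+2$. So $\nu_l\ge2^{l+1}\ge2g$, which contradicts Claim 1. The theorem is proved. $\square$

## 3. Examples

We now prove the Sharpness Theorem. The pieces will be obtained from the two sides of a Heegaard surface of $S^3$, by surgery on links of chainmail type (compare [2]). Homology will bound their genus from below, and bridge number will bound $g(X)$ from above. Maxima and minima refer to the height function on $\mathbb R^3$, and $C$ denotes an absolute constant that may change from line to line.

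We use the following case of a theorem of Adams and Chen [1, Theorem 1.6]. Let $\Sigma$ be a compact connected orientable surface with boundary, other than a disc. Let $L\subset\Sigma\times I$ have a connected reduced alternating diagram with at least one crossing. Suppose that:

- every region is a disc or an annulus;
- no two annular regions share an edge, and no crossing has annular regions at opposite corners;
- no disc whose boundary meets the diagram in two points contains a crossing.

Then the complement of $L$ is hyperbolic with totally geodesic boundary.

**Lemma 7.** *Let $H\subset S^3$ be a handlebody of genus $h$. Let $\Gamma$ be a trivalent spine with $w$ local extrema, and let $D$ be the disc dual to a non-separating edge. Then $H$ contains a link $L$ with $r\le C(w+h)$ components, each having one local maximum, and some surgery on $L$ gives a simple manifold $M$ such that*
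$$h+r\le g(M)\le Cr,\qquad k(M)=1,$$
*and every curve of $U(M)$ is within distance 10 of $\partial D$.*

*Proof.* Bend $\Gamma$ so that, at each vertex, the edges all leave upwards or all leave downwards. Declare all local extrema to be vertices, adding some so that no edge joins two trivalent vertices. There are now $r\le C(w+h)$ edges, all monotone.

Identify a thin neighbourhood of $\Gamma$ with $\Sigma\times I$, where $\Sigma$ has a disc for each vertex and a band for each edge. For each edge, draw a circle that runs along both sides of its band and turns round in the discs at its ends. At a vertex of valence two, clasp the two circles by a twist region with four crossings. At a trivalent vertex, clasp one circle with each of the other two in this way. Choose the crossings to alternate, and let $L$ be the resulting link.

The tangle in each vertex ball is trivial. So it can be isotoped, relative to its endpoints, to have one extremum on each string. The strands along the edges can be kept monotone. Each component of $L$ then has one maximum.

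The regions of the diagram are one disc inside each circle, the bigons of the twist regions, and collars of $\partial\Sigma$. Every edge borders a disc of the first kind, and every crossing is a corner of a bigon. The four regions at a crossing are distinct, so the diagram is reduced. A curve meeting the diagram in two points on different edges passes through a disc of the first kind and a collar. It is therefore formed from the co-core of a band by joining its ends along $\partial\Sigma$, and so it is essential in $\Sigma$. Hence the theorem of Adams and Chen applies.

By Thurston's Dehn surgery theorem [23], applied to the double, all sufficiently long fillings give simple manifolds. The components of $L$ are null-homologous and their linking numbers are even. So large even integral slopes vanish in $H_1(H-L;\mathbb Z/2)$, which has dimension $h+r$. Filling along these slopes gives $M$, with $g(M)\ge h+r$. The exterior of $L$ has a triangulation with at most $Cr$ tetrahedra, so $g(M)\le Cr$.

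The disc $D$ meets $L$ in two points, on one component and of opposite signs. Tubing along that component gives a once-punctured torus $\Omega\subset M$ with boundary $\partial D$. Since $\partial D$ is non-separating, a compression or boundary-compression of $\Omega$ would give an essential disc or annulus. So $\Omega$ is essential and $k(M)=1$.

Let $P$ be any essential surface with $\chi(P)=-1$. Once $\partial P$ meets $\partial\Omega$ minimally, all arcs of intersection are essential in both surfaces. Lemma 5, with $p,q\le3$, gives $|\partial P\cap\partial\Omega|\le18$. So the distance is at most 10. $\square$

### Two filling curves

Let $\Gamma$ be a graph in a vertical plane, consisting of $h$ round circles, one above another, with consecutive circles joined by vertical segments. Let $H$ be its regular neighbourhood, let $S=\partial H$, and let $H'$ be the complementary handlebody in $S^3$. Choose a horizontal meridian disc for each edge. Let $D$ and $D^\circ$ be those for the bottom and top circles, and let $\mathcal P$ be the set of boundaries of the others.

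Let $\omega$ be the outer curve of intersection between $S$ and the plane. Let $a$ and $a^\circ$ be the boundaries of regular neighbourhoods in $S$ of $\omega\cup\partial D$ and $\omega\cup\partial D^\circ$. Let $b$ be the image of $a^\circ$ under a high power of the multi-twist about $\mathcal P$. These curves have three properties.

1. *Each of $a$ and $b$ can be drawn with three local maxima.* Indeed, $\omega$ has one, and twisting about a horizontal curve creates none.

2. *Each bounds a disc in $H$ that meets $\Gamma$ in two points. These points are joined in the disc by an arc that follows a path running over each edge at most twice.* For $a$, the disc consists of two copies of $D$ joined by a band along $\omega$. The case of $b$ is similar.

3. *$d(a,b)\ge3$.* Both curves cross every member of $\mathcal P$ essentially, and their relative twisting about each member is large. So a curve disjoint from both misses $\mathcal P$ and is not in $\mathcal P$. It must then lie in the once-punctured torus at the bottom or at the top. In the bottom one, the only candidate disjoint from $a$ is $\partial D$, which crosses $b$. The top one is symmetric.

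Let $d_x$ denote distance in the annular projection to a curve $x$. By the bounded geodesic image theorem [15, Theorem 3.1], there is a constant $K$ such that $d_x(y,z)\le K$ whenever every vertex of some geodesic from $y$ to $z$ crosses $x$. Choose $\kappa$ so that $d_a(b,T_a^\kappa b)$ and $d_b(a,T_b^\kappa a)$ exceed $2K$, where $T$ denotes a Dehn twist. Let $\psi=T_a^\kappa T_b^\kappa$, which extends over $H$.

We claim that
$$d(\partial D,\psi^j\partial D)\ge2j.\tag{2}$$
The argument is standard. Put $x_{2i}=\psi^ia$ and $x_{2i+1}=\psi^iT_a^\kappa b$. Then $d(x_i,x_{i+1})\ge3$ and $d_{x_i}(x_{i-1},x_{i+1})>2K$.

Suppose inductively that $d(x_0,x_i)>d(x_0,x_{i-1})$. A geodesic from $x_0$ to $x_{i-1}$ cannot pass within distance 1 of $x_i$, since that would give $d(x_0,x_i)<d(x_0,x_{i-1})$. So $d_{x_i}(x_0,x_{i-1})\le K$, and hence $d_{x_i}(x_0,x_{i+1})>K$. A geodesic from $x_0$ to $x_{i+1}$ therefore passes within distance 1 of $x_i$, which gives $d(x_0,x_{i+1})\ge d(x_0,x_i)+1$. Thus $d(a,\psi^ja)\ge2j+2$ for $j\ge1$. Since $a$ misses $\partial D$, this proves (2).

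We also claim that *$\psi^j(\Gamma)$ is isotopic in $H$ to a graph with at most $C\,25^jh$ local extrema.*

Let $\theta$ be a homeomorphism of $H$ such that $\theta(\Gamma)$ has $w$ extrema. The graph $\theta T_a^\kappa(\Gamma)$ is obtained from $\theta(\Gamma)$ by twisting the two strands that pass through the image of the disc in property 2. Equivalently, we pull one strand along the image of the arc in that property, wind it round the other strand, and return it.

The two new strands can be placed in a thin tube around $\theta(\Gamma)$. All their spiralling, about the edges and about each other, can be confined to monotone stretches, where it creates no extrema. Each runs over each edge at most twice and passes at most $Ch$ vertices. So the new graph has at most $5w+Ch$ extrema. The same holds for $b$, and the claim follows by induction.

### The gluing

Fix $j\ge0$, and let $u=\lfloor(h-1)/6\rfloor$. Apply Lemma 7 to the spine $\psi^j(\Gamma)$ of $H$ and the disc $\psi^j(D)$. This gives $M$, from a link with $r$ components. Apply it also to a spine of $H'$ with at most $Ch$ extrema, using a disc whose boundary meets $\partial D$ once. This gives $M'$, from a link with $r'$ components. We have
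$$g(M)+g(M')\le C\,25^jh.$$

Glue $M$ to $M'$ by $\psi^u$. This change of gluing is achieved by surgery on $2u$ curves, alternately copies of $a$ and $b$, lying on distinct parallel copies of $S$. So $X$ is obtained by surgery on a link in $S^3$ with $r+r'+6u$ local maxima. The exterior of such a link has a Heegaard splitting of that genus. Hence
$$g(X)\le r+r'+6u<r+r'+h\le g(M)+g(M')-h.$$

In $X$, the set $U(M)$ lies within distance 10 of $\psi^{j+u}\partial D$, and $U(M')$ lies within distance 12 of $\partial D$. By (2),
$$d(X)\ge2(j+u)-22\ge2j+h/3-24.$$
Take the largest $j$ with $C\,25^jh\le G$. Then $2j\ge\log_5G-\log_5h-C$, and the theorem follows. $\square$

## 4. Generalisations

The argument of Section 2 applies to splittings that are not of minimal genus, and it proves the following.

**Theorem.** *Let $e\ge0$ be an integer and let $g=g(M)+g(M')-h+e$. If*
$$d(X)\ge 2e+16h+8\log g+2\log\big(k(M)k(M')\big)+21,$$
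*then every Heegaard splitting of $X$ with genus at most $g$ is an amalgamation of splittings of $M$ and $M'$.*

The coefficient of $e$ is optimal. For all $h\ge2$ and $e\ge1$, Johnson [9, Theorem 2] constructs a Heegaard surface $S$ of genus $h$ and distance $2e+2$, together with a second Heegaard surface of genus $h+e$ that is not a stabilisation of $S$. Splittings of handlebodies are standard [17], so the second surface is not an amalgamation along $S$.

Thus the threshold has the correct leading coefficient in $e$, and the correct order of growth in $h$ and $g$. We have not determined the best coefficients of $h$ and $\log g$. Nor do we know whether the term $\log(k(M)k(M'))$ is necessary. It enters only through Lemma 6, where essential surfaces are used to locate the two ends of the product. For simple pieces, one might hope to remove it by measuring the gluing distance between shortest curves on the totally geodesic boundaries. This would require a geometric version of that lemma, and the rest of the proof would then apply unchanged.
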